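\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Lagrangian spheres, holomorphic curves and minimal intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorems of Li and Wu on symplectic surfaces meeting a Lagrangian sphere $L\subset(M^4,\omega)$ minimally. We construct almost complex structures for which $L$ is holomorphic, while $\omega$ is positive on every complex line not tangent to $L$. Minimal intersection then follows from positivity of intersections for closed curves. No neck stretching, symplectic cutting or gluing is needed.
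\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a Lagrangian surface in a symplectic $4$-manifold $(M,\omega)$. A symplectic surface may meet $L$ with either sign, and one would like to remove the intersections that homology does not require. Welschinger \cite{Wel} studied this question for Lagrangian tori. For Lagrangian spheres it was treated by Hind \cite{Hind} in $S^2\times S^2$ and by Evans \cite{Evans} in Del Pezzo surfaces, as a step towards uniqueness up to isotopy. Li and Wu \cite[Theorems 1.1 and 1.2]{LW} then proved the two general results below, on which their study of Lagrangian spheres in rational and ruled manifolds rests.

\begin{theorem}[Li--Wu]\label{main}
Let $(M,\omega)$ be a symplectic $4$-manifold containing a Lagrangian sphere $L$. Every symplectic sphere $C\subset M$ with $[C]^2\geq-1$ is isotopic, through symplectic spheres, to one that meets $L$ minimally.
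\end{theorem}

Throughout, $M$ is closed and connected, and surfaces in $M$ are closed, connected, oriented and embedded. A surface $S$ meets $L$ \textit{minimally} if it is transverse to $L$ and $S\cap L$ has exactly $|[S]\cdot[L]|$ points. We write $\EE_\omega$ for the set of classes of $\omega$-symplectic spheres of square $-1$.

\begin{theorem}[Li--Wu]\label{general}
Let $(M,\omega)$ be a symplectic $4$-manifold with $b^+=1$ containing a Lagrangian sphere $L$. Let $A\in H_2(M;\ZZ)$ have $A^2>0$, $\omega(A)>0$, and non-negative pairing with every class in $\EE_\omega$. Then for all large $n$ the class $nA$ is represented by a symplectic surface that meets $L$ minimally.
\end{theorem}

The proofs in \cite{LW} stretch the neck around $L$ and analyze the limiting holomorphic buildings, using Hind's foliations of $T^*S^2$ by finite energy planes. Borman, Li and Wu \cite{BLW} later used a symplectic cut to trade a Lagrangian $S^2$ or $\RR P^2$ for a symplectic sphere. The cut identifies only the complements, so what it yields directly is surfaces disjoint from the Lagrangian.

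We prove both theorems by making $L$ itself holomorphic. No $\omega$-tame almost complex structure does this. However, in Section \ref{model} we find structures $J$ with $J(TL)=TL$ and
\begin{equation}\label{key}
\omega(v,Jv)>0\quad\text{for every nonzero } v\in TM \text{ not tangent to } L.
\end{equation}
An embedded $J$-holomorphic curve transverse to $L$ is then $\omega$-symplectic, and all of its intersections with $L$ are positive. Such a $J$ is tamed by a small perturbation of $\omega$, so the ordinary theory of closed curves applies to it. In Section \ref{minimal} a dimension count shows that the curves we need do not degenerate.

Several ingredients are borrowed. Perturbing $\omega$ so that a Lagrangian surface becomes symplectic is a device of Eliashberg--Polterovich \cite{EP} and Gompf \cite{Gompf}. By itself it gives curves that are symplectic only for the perturbed form. The relation between a Lagrangian sphere and the resolution of a double point is familiar, for instance from Seidel's lectures \cite{Seidel}. The dimension counts are versions of those made for symplectic $(-2)$-spheres by Biran \cite[Lemma 2.2.B]{Biran} and McDuff--Opshtein \cite[Theorem 1.2.7]{MO}; we give them in full. What appears to be new is the local model \eqref{tau} and the use of \eqref{key}, which makes the curves symplectic for the original form.

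Theorem \ref{main} uses only Weinstein's neighborhood theorem and textbook facts about closed holomorphic curves. Theorem \ref{general} also uses, as does the proof in \cite{LW}, the non-vanishing of Gromov--Taubes invariants when $b^+=1$.

\section{Making a Lagrangian $S^2$ holomorphic}\label{model}

\subsection{Geometry of $T^*\CC P^1$}

Let $\pi:X\to\CC P^1$ be the holomorphic cotangent bundle, with complex structure $i$ and zero section $Z$. We give the covector $w\,dz$ the coordinates $(z,w)$. The second standard chart $(z',w')$ is related to this one by $z=1/z'$ and $w=-z'^2w'$. On $X$ we have the holomorphic $2$-form $\Theta=dw\wedge dz$ and the holomorphic map
$$F:X\to\CC^3,\qquad F=(w,\,zw,\,z^2w)=-(z'^2w',\,z'w',\,w').$$
From these formulas, $dF$ is injective off $Z$ and has kernel $TZ$ along $Z$. Define
\begin{equation}\label{tau}
\tau=\re\Theta+F^*\omega_{std}.
\end{equation}

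\begin{lemma}\label{local}
The form $\tau$ is symplectic and induces the complex orientation. The sphere $Z$ is $\tau$-Lagrangian, and $\tau(v,iv)=|dF(v)|^2$ for all $v\in TX$.
\end{lemma}

\begin{proof}
Both summands of $\tau$ are closed and restrict to zero on $Z$. The form $\kappa=F^*\omega_{std}$ is of type $(1,1)$ and satisfies $\kappa(v,iv)=|dF(v)|^2$, so $\kappa\wedge\kappa\geq0$. Since $\Theta$ is of type $(2,0)$, we have $\Theta(v,iv)=0$ and $\Theta\wedge\kappa=0$. This gives the formula for $\tau(v,iv)$, and also
$$\tau\wedge\tau=\tfrac12\,\Theta\wedge\overline\Theta+\kappa\wedge\kappa>0.\qedhere$$
\end{proof}

\subsection{Almost complex structures on $M$}

Let $L\subset(M,\omega)$ be a Lagrangian sphere with either of its orientations. By Weinstein's theorem \cite[Chapter 3]{MSI}, an orientation preserving diffeomorphism $Z\to L$ extends to a symplectomorphism from a neighborhood of $Z$ in $(X,\tau)$ to a neighborhood of $L$. We identify the two neighborhoods and fix a closed disk bundle $U$ inside them. Set
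$$\JJ_L=\{J:\ J=i\text{ on }U,\text{ and $J$ is $\omega$-tame on }M\setminus L\}.$$
By Lemma \ref{local}, $\omega$ tames $i$ near $\partial U$. Tame structures are the sections of a bundle with contractible fibers, so $i|_U$ extends and $\JJ_L$ is non-empty. For each $J\in\JJ_L$ the oriented sphere $L$ is $J$-holomorphic, and \eqref{key} holds.

\begin{lemma}\label{tame}
There is a closed $2$-form $\eta$ supported in $U$ such that, for all small $\epsilon>0$, the form $\omega_\epsilon=\omega+\epsilon\eta$ is symplectic and $\JJ_L$ is the set of $\omega_\epsilon$-tame structures equal to $i$ on $U$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a positive area form on $\CC P^1$. Since $U\setminus L\simeq\RR P^3$, we can write $\pi^*\sigma=d\beta$ on $U\setminus L$. Take a function $\chi$ supported in the interior of $U$ and equal to $1$ on an open neighborhood $V$ of $L$. Put $\eta=\pi^*\sigma$ on $V$ and $\eta=d(\chi\beta)$ on $M\setminus L$. On $V$,
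$$\omega_\epsilon(v,iv)=|dF(v)|^2+\epsilon\,\sigma(d\pi(v),i\,d\pi(v))>0\qquad(v\neq0).$$
On the compact set $U\setminus V$ the form $\omega$ tames $i$, and hence so does $\omega_\epsilon$ for small $\epsilon$. Outside $U$ we have $\omega_\epsilon=\omega$.
\end{proof}

In particular all $J\in\JJ_L$ have first Chern class $c_1=c_1(M,\omega)$. As $L$ is a holomorphic sphere with normal bundle $T^*\CC P^1$,
\begin{equation}\label{L}
[L]^2=-2,\qquad c_1([L])=0.
\end{equation}

\subsection{From holomorphic curves to symplectic surfaces}

\begin{lemma}\label{surface}
Let $J\in\JJ_L$ and let $S\neq L$ be an embedded $J$-holomorphic surface. Then $S$ is smoothly isotopic to an $\omega$-symplectic surface that meets $L$ minimally.
\end{lemma}

\begin{proof}
The set $S\cap L$ is finite. By \eqref{key}, $\omega$ is positive on $S$ except at points where $S$ is tangent to $L$. Near such a point take holomorphic coordinates $(z,w)$ centered there with $L=\{w=0\}$. Then $S$ is the graph of a holomorphic function $w=f(z)$, $|z|\leq r$. For $r$ small, $f$ and $f'$ vanish only at $z=0$.

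Replace $f$ by $f-\delta\rho$, where $\delta>0$ is small and $\rho$ is a cutoff function supported in $|z|<r$ and equal to $1$ for $|z|\leq r/2$. Over $|z|\leq r/2$ the new graph is holomorphic and transverse to $L$, so it is $\omega$-symplectic by \eqref{key}. Over the compact annulus $r/2\leq|z|\leq r$ the old graph is $\omega$-symplectic and misses $L$, and both properties persist for small $\delta$.

Doing this at each tangency gives an $\omega$-symplectic surface which is transverse to $L$ and holomorphic near $L$. All of its intersections with $L$ are therefore positive.
\end{proof}

\section{Minimal intersection}\label{minimal}

By Lemma \ref{surface}, our task is to find embedded $J$-holomorphic representatives of the given classes for some $J\in\JJ_L$.

\subsection{Closed pseudo-holomorphic curves}

A \textit{curve} is the image of a somewhere injective $J$-holomorphic map from a closed connected Riemann surface. Its genus is that of the domain. A \textit{cycle} is a finite sum of distinct curves with positive integer multiplicities, and it is \textit{spherical} if these curves have genus $0$. For a class $B$, and a curve $S$ of genus $g$ in that class, put
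$$d(B)=\tfrac12\big(B^2+c_1(B)\big),\qquad \iota(S)=c_1(B)+g-1.$$
We use the following standard facts about structures tamed by a symplectic form on $M$; see \cite[Chapter 2]{Wendl} and \cite[Chapters 3, 5 and Appendix E]{MSJ}.

\begin{enumerate}
\item[(F1)] \textit{Positivity and adjunction.} Distinct curves meet in finitely many points, each contributing at least $1$ to the intersection number. A curve $S$ of genus $g$ in class $B$ satisfies $B^2\geq c_1(B)+2g-2$, or equivalently $\iota(S)\leq d(B)$. Equality holds exactly when $S$ is embedded.

\item[(F2)] \textit{Generic transversality.} For generic $J$ among the tame structures with given values on a closed set, the curves $S$ of a given class and genus that are not contained in this set form a manifold of dimension $2\iota(S)$. For a generic path $J_t$ of tame structures with given endpoints, the pairs $(t,S)$ with $0<t<1$ form a manifold of dimension $2\iota(S)+1$.

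\item[(F3)] \textit{Gromov compactness.} If $J_\nu\to J$, then a sequence of $J_\nu$-holomorphic spheres in class $A$ has a subsequence whose images converge to the support of a spherical $J$-cycle in class $A$.

\item[(F4)] \textit{Automatic transversality} \cite{HLS}. An embedded $J$-holomorphic sphere of square $k-1$ through $k\geq0$ given distinct points persists under small changes of $J$ and of the points, and depends smoothly on them.
\end{enumerate}

A \textit{constraint} $\Omega$ is a finite collection of disjoint points and embedded circles in $M$. A point has weight $1$ and a circle has weight $\frac12$. Circles are needed only for Theorem \ref{general}, and only when $b_1>0$. Call $(J,\Omega)$ \textit{good} if every $J$-curve $S$ satisfies
\begin{equation}\label{good}
\iota(S)\ \geq\ \text{the total weight of the members of $\Omega$ that $S$ meets}.
\end{equation}
In particular $\iota(S)\geq0$. Call $(J,\Omega)$ \textit{good off $L$} if $J\in\JJ_L$, the members of $\Omega$ miss $L$, and \eqref{good} holds for every curve $S\neq L$.

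\begin{lemma}\label{generic}
{\rm(a)} For generic $J\in\JJ_L$, any constraint has a small perturbation $\Omega$ such that $(J,\Omega)$ is good off $L$.

{\rm(b)} Let $J_0,J_1$ be $\omega$-tame and let $\Omega_0,\Omega_1$ each consist of $k$ points. Then they are joined by a smooth path $(J_t,\Omega_t)$ of such pairs which is good for $0<t<1$.
\end{lemma}

\begin{proof}
(a) The holomorphic map $F$ is constant on any curve contained in $U$, so the only such curve is $L$. By Lemma \ref{tame} and (F2), for generic $J\in\JJ_L$ all other curves lie in manifolds of dimension $2\iota(S)$. By Sard's theorem we can perturb the constraint so that it misses $L$, and so that the countably many evaluation maps are transverse to the products of its members. Curves with marked points on given members, of total weight $m$, then form a manifold of dimension $2\iota(S)-2m$. If it is non-empty, then $m\leq\iota(S)$.

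(b) Choose a generic path $J_t$ and then a generic path $\Omega_t$. The same count gives $2\iota(S)+1-2m\geq0$. Now $m$ is an integer, so again $m\leq\iota(S)$.
\end{proof}

\subsubsection{Symplectic spheres}

The class $A$ of a symplectic sphere satisfies $c_1(A)=A^2+2$, and so $d(A)=c_1(A)-1=A^2+1$.

\begin{lemma}\label{count}
Let $c_1(A)=A^2+2\geq1$ and let $\Omega$ consist of $d(A)$ points. Assume either that $(J,\Omega)$ is good, or that it is good off $L$ and $A\cdot[L]\geq0$. Then any spherical $J$-cycle in class $A$ through $\Omega$ is a single embedded sphere of multiplicity one.
\end{lemma}

\begin{proof}
Write the class of the cycle as $A=k[L]+\sum_{j=1}^q m_jB_j$, where the $B_j$ are the classes of the components other than $L$. Here $k\geq0$, and in the first case we take $k=0$. By \eqref{L}, $c_1(A)=\sum m_jc_1(B_j)$, so $q\geq1$. By \eqref{good}, each $c_1(B_j)\geq1$, and
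$$\sum_{j=1}^q m_jc_1(B_j)-1=d(A)\leq\sum_{j=1}^q\big(c_1(B_j)-1\big).$$
Hence $q=m_1=1$. Thus $B_1=A-k[L]$ and $c_1(B_1)=c_1(A)$. Adjunction gives
$$A^2=c_1(B_1)-2\leq B_1^2=A^2-2k\,A\cdot[L]-2k^2.$$
Therefore $k=0$. Equality then holds in adjunction, so the sphere is embedded.
\end{proof}

The next proposition does not involve $L$ and is well known; compare \cite[Section 3]{LW}. We include the usual continuity argument.

\begin{prop}\label{spheres}
Let $C$ be a symplectic sphere in $(M,\omega)$ whose class $A$ has $A^2\geq-1$.

{\rm(a)} For any $\omega$-tame $J$ and any set $\Omega$ of $d(A)$ points, there is a spherical $J$-cycle in class $A$ through $\Omega$.

{\rm(b)} Any symplectic sphere $C'$ in class $A$ is isotopic to $C$ through symplectic spheres.
\end{prop}

\begin{proof}
Choose a tame $J_0$ making $C$ holomorphic and a set $\Omega_0\subset C$ of $d(A)$ points. For (a), let $(J_1,\Omega_1)=(J,\Omega)$. For (b), choose $(J_1,\Omega_1)$ for $C'$ as we chose $(J_0,\Omega_0)$ for $C$. Join the two pairs as in Lemma \ref{generic}(b).

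Let $T$ be the set of $t\in[0,1]$ for which some embedded $J_t$-holomorphic sphere $C_t$ in class $A$ contains $\Omega_t$. This sphere is unique by (F1), because $d(A)>A^2$. By (F4), $T$ is open and $C_t$ is smooth in $t\in T$. By (F3) and Lemma \ref{count}, $T\cap(0,1)$ is closed in $(0,1)$. Since $0\in T$, we get $[0,1)\subset T$.

Applying (F3) as $t\to1$ proves (a). In (b) we also have $1\in T$, and $C_t$ is the required isotopy.
\end{proof}

\subsubsection{Gromov--Taubes invariants when $b^+=1$}

For Theorem \ref{general} we quote the following existence result, which also does not involve $L$. Let $K$ be the Poincar\'e dual of $-c_1$, and recall that $b_1$ is even when $b^+=1$.

\begin{theorem}[Taubes, Li--Liu]\label{GT}
Suppose $b^+(M)=1$, and let $e\in H_2(M;\ZZ)$ satisfy
\begin{equation}\label{large}
2d(e)\geq b_1,\qquad\omega(e-K)>0,\qquad e\cdot E\geq0\ \text{ for all }E\in\EE_\omega.
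\end{equation}
Let the constraint $\Omega$ consist of $d(e)-b_1/2$ points and of $b_1$ circles representing a basis of $H_1(M;\ZZ)$ modulo torsion. Let $J$ be tamed by a form joined to $\omega$ by a path of symplectic forms. Then some $J$-cycle in class $e$ meets every member of $\Omega$.
\end{theorem}

Here are precise references, with the numbering of the arXiv version of \cite{LL}. Since $\omega(K-e)<0$, the Seiberg--Witten invariant of $e$ vanishes in the non-symplectic chamber \cite[Lemma 2.3, Theorem 2.9(1)]{LL}. By wall crossing, its value on the $b_1$ circles in the symplectic chamber is $\pm1$ \cite[Lemma 3.3(1)]{LL}. By Taubes' theorem \cite{T1}, in the form \cite[Theorem 2.9(2)]{LL}, this is the Gromov--Taubes count of cycles meeting $\Omega$. The count is a deformation invariant, and Gromov compactness gives a cycle for every tame $J$; see \cite[Proposition 2.1 and its proof]{T2}.

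\subsection{Proof of Theorems \ref{main} and \ref{general}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=[C]$. Orient $L$ so that $A\cdot[L]\geq0$, and form $\JJ_L$ for this orientation. By Lemma \ref{generic}(a), choose $(J,\Omega)$ good off $L$ with $\Omega$ a set of $d(A)$ points.

For small $\epsilon>0$, the form $\omega_\epsilon$ tames $J$ and $C$ is $\omega_\epsilon$-symplectic. So Proposition \ref{spheres}(a), applied to $\omega_\epsilon$, gives a spherical $J$-cycle in class $A$ through $\Omega$. By Lemma \ref{count} it is an embedded sphere, and it is not $L$ because $A^2\geq-1$. Lemma \ref{surface} turns it into an $\omega$-symplectic sphere meeting $L$ minimally. By Proposition \ref{spheres}(b), applied to $\omega$, this sphere is symplectically isotopic to $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For all large $n$, the class $e=nA$ satisfies \eqref{large} and $e^2>0$. Orient $L$ so that $e\cdot[L]\geq0$. Choose $(J,\Omega)$ good off $L$ with $\Omega$ as in Theorem \ref{GT}, so that $\Omega$ has total weight $d(e)$. Since $\omega_\epsilon$ tames $J$, there is a $J$-cycle in class $e$ meeting every member of $\Omega$. By Lemma \ref{surface} it is enough to show that this cycle is one embedded curve of multiplicity one.

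Let $S\neq L$ be a component of genus $g$ with $[S]^2<0$. Adjunction reads $[S]^2\geq\iota(S)+g-1$, and $\iota(S)\geq0$. Hence $\iota(S)=g=0$ and $S$ is an embedded sphere of square $-1$. By Lemma \ref{surface}, $[S]\in\EE_\omega$.

Write $e=P+N$, where $N$ collects the components of negative square and $P=\sum m_jB_j$ collects the remaining components $S_j$, of classes $B_j$. Thus $N$ is a non-negative combination of $[L]$ and classes in $\EE_\omega$. It follows that $e\cdot N\geq0$ and $c_1(N)\geq0$, while $P\cdot N\geq0$ by (F1). Consequently every term on the right of the following two identities is non-negative:
\begin{align}
2d(e)-2d(P)&=e\cdot N+P\cdot N+c_1(N),\label{one}\\
2d(P)-2\sum_j m_jd(B_j)&=\sum_j m_j(m_j-1)B_j^2+\sum_{j\neq l}m_jm_l\,B_j\cdot B_l.\label{two}
\end{align}
The components of $N$ miss $\Omega$: this holds for $L$ by definition, and for the others by \eqref{good}, since they have $\iota=0$. So \eqref{good}, adjunction, and the two identities give
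$$d(e)\leq\sum\iota(S_j)\leq\sum d(B_j)\leq\sum m_jd(B_j)\leq d(P)\leq d(e),$$
where we have used $d(B_j)\geq\iota(S_j)\geq0$. Equality must hold throughout. In particular each $S_j$ is embedded, and all terms on the right of \eqref{one} and \eqref{two} vanish.

From $c_1(N)=0$ we see that $N$ contains no sphere of square $-1$, so $N=k[L]$. Then $-2k^2=N^2=e\cdot N-P\cdot N=0$, and hence $e=P$.

By \eqref{two}, the $B_j$ are pairwise orthogonal. As $e^2>0$, one of them, say $B_1$, has positive square, and then \eqref{two} gives $m_1=1$. Since $b^+=1$, the orthogonal complement of $B_1$ in $H_2(M;\RR)$ is negative definite. Any other $B_j$ would lie in this complement, have $B_j^2\geq0$, and be nonzero because $\omega_\epsilon(B_j)>0$. This is impossible, so the cycle is the embedded curve $S_1$.
\end{proof}

\end{document}
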